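\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Src}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{pr}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Carleman estimates across a moving Dini interface]{Carleman estimates across a moving Dini interface and the sharp H\"older exponent in time for parabolic unique continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Carleman estimate and H\"older propagation of smallness for parabolic equations whose anisotropic leading coefficient jumps across a moving interface. On each side the coefficient is Lipschitz in space and $1/3$-H\"older in time. The interface is $C^{1,\mathrm{Dini}}$ in space and slightly better than $1/2$-H\"older in time. We also prove that the exponent $1/3$ is optimal in every space dimension $n\geq2$: spacelike unique continuation fails for a coefficient that is smooth in space and H\"older continuous in time with every exponent below $1/3$.
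\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper asks how rough the coefficients of a parabolic transmission problem, and the interface itself, can be if smallness of solutions is to cross the interface at a H\"older rate. We first recall the notions involved and what is known about them.

Consider the operator
\begin{equation}\label{op}
\LL u=\dive(ADu)-\partial_tu
\end{equation}
in $n$ space variables, where $A$ is real, symmetric and uniformly elliptic. It has the spacelike unique continuation property (UCP) in $\Omega\times J$, with $\Omega$ connected, if every solution that vanishes on $\widetilde\Omega\times J$, for some nonempty open $\widetilde\Omega\subset\Omega$, vanishes on $\Omega\times J$. Propagation of smallness is the quantitative form of this property. Since Carleman \cite{Car}, both have mostly been derived from weighted a priori inequalities.

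For elliptic operators in dimension $n\geq3$ the threshold in the H\"older scale is classical. Lipschitz coefficients suffice \cite{AKS}, and no smaller exponent does, by the examples of Pli\'s, Miller and Mandache \cite{Pl,Mi,Ma}. For \eqref{op} one therefore takes $A$ Lipschitz in space and asks about its regularity in time. The spacelike UCP was obtained for $C^1$ coefficients in \cite{SS}, and for the time exponent $1/2$ in \cite{EF,AV}. Koch and Tataru \cite{KT} reached the exponent $1/3$ and left open whether it is optimal; see the discussion after their Theorem 1. The lack of a counterexample is also noted in \cite{FV}. The parabolic examples of \cite{Mi,Ma} concern a different property, backward uniqueness.

\bigskip

When $A$ jumps across an interface, treating the two sides as separate Cauchy problems gives only logarithmic stability. H\"older stability comes from a Carleman estimate that uses the transmission conditions. For isotropic coefficients such estimates were proved in \cite{DOP} under a monotonicity condition, and in \cite{LRR1,LRR2} without it. The anisotropic elliptic case is treated in \cite{LRL} for piecewise smooth coefficients and in \cite{DCFLVW} for piecewise Lipschitz ones. The resulting propagation of smallness is developed in \cite{FLVW,CW,FVW}.

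The work closest to ours is that of Francini and Vessella \cite{FV}. They prove a Carleman estimate for \eqref{op} when the interface is flat and $A$ is, on each side, Lipschitz in space and $1/2$-H\"older in time. In \cite{FV}, as in \cite{FLVW,CW,FVW}, a curved interface is handled by flattening it. It must then be at least $C^{1,1}$, so that the new coefficients remain piecewise Lipschitz.

\bigskip

We obtain three results.
\begin{enumerate}
\item A Carleman estimate (Theorem \ref{main}) and a three-region inequality (Theorem \ref{three}) hold when $A$ is piecewise Lipschitz in space and $1/3$-H\"older in time, and the interface satisfies only a Dini condition. For instance, it may be $C^{1,\alpha}$ in space and $C^{1/2+\alpha}$ in time, with $\alpha>0$ arbitrarily small. As far as we know, going below $C^{1,1}$ is new even for elliptic equations in dimension $n\geq3$.
\item For a flat interface, the whole estimate of \cite{FV}, including second derivatives, traces and nonhomogeneous transmission conditions, holds with $1/3$ in place of $1/2$ (Theorem \ref{flat}).
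\item The exponent $1/3$ cannot be lowered in any dimension $n\geq2$, even if there is no interface and $A$ is $C^\infty$ in space (Theorem \ref{counter}). This answers the question of Koch and Tataru in the H\"older scale.
\end{enumerate}
We do not know whether the condition on the interface is optimal.

\bigskip

We now describe the proofs. In Section \ref{step1} we treat piecewise constant coefficients by a tangential Fourier transform. The splitting into first order equations, and the large jump in the slope of the weight, follow \cite{LRL,DCFLVW,FV}. As in \cite{IY}, we allow sources in divergence form. The point we add is that the estimate with parameter $\tau$ has no loss within distance $1/\tau$ of the interface. It therefore survives an arbitrary elliptic change of the coefficient in a thinner layer.

In Section \ref{step2} we localize to boxes so small that the true interface stays inside such a layer around its tangent plane. Affine changes of variables are then enough. Freezing coefficients on small boxes goes back to \cite{Ho}. The principle that the convexity of the weight dictates the size of the boxes, and must be summable over dyadic scales, is taken from \cite{KT}.

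Section \ref{step3} deals with the flat interface and Section \ref{secthree} with propagation of smallness. The counterexample is built in Section \ref{seccounter}. The Appendix proves some standard unweighted estimates.

\section{Notations and statement of the main theorems}\label{notation}

\subsection{General notations and norms}
Let $n\geq2$. Points of $\RR^{n+1}$ are written $(x,t,y)$, where $(x,y)\in\RR^{n-1}\times\RR$ is the space variable. The symbols $D$ and $\dive$ refer to $(x,y)$, and $e_n$ is the unit vector in the $y$ direction. We write $B_r$ for the Euclidean ball of $\RR^{n+1}$ with center $0$ and radius $r$. We fix $\chi\in C_0^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$.

For a parameter $\tau>0$ and a weight $\phi$ we set
\[
\EE(u;\phi)=(\tau^4|u|^2+\tau^2|Du|^2)e^{2\tau\phi},\qquad
\Src(f,F;\phi)=(|f|^2+\tau^2|F|^2)e^{2\tau\phi}.
\]
For a function $k(x,t)$ with Fourier transform $\hat k(\xi,\eta)$ we set
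\[
|k|_s^2=\int\Lambda_\tau^{2s}|\hat k|^2\,d\xi\,d\eta,\qquad\Lambda_\tau=(\tau^2+|\xi|^2+|\eta|)^{1/2}.
\]
For a function on a half-space $\{\pm y>0\}$, the norm $|\cdot|_s$ is that of its trace.

\subsection{Interface, differential operator and weight}
Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(1)\geq1$, and assume that
\begin{equation}\label{dini}
\mu(r):=\frac{\omega(r)}r\ \text{ is nonincreasing},\qquad\int_0^1\mu(r)\,dr<\infty.
\end{equation}
Then $\omega$ is continuous, $\omega(0^+)=0$, and $\mu(r)/c\leq\mu(cr)\leq\mu(r)$ for $c\geq1$.

The interface is $\Gamma=\{y=g(x,t)\}$, where $g(0,0)=0$, $D_xg(0,0)=0$ and
\begin{equation}\label{hypg}
\begin{aligned}
|D_xg(x,t)-D_xg(x',t)|&\leq\omega(|x-x'|),\\
|g(x,t)-g(x,t')|^2&\leq|t-t'|\,\omega(|t-t'|^{1/2}).
\end{aligned}
\end{equation}
The height above $\Gamma$ is denoted by $z=y-g(x,t)$.

In \eqref{op} we take $A=A_\pm$ on $\{\pm z>0\}$, where $A_\pm$ are real symmetric matrices satisfying
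\begin{gather}
\lambda_0I\leq A_\pm\leq\lambda_0^{-1}I,\label{ell}\\
|A_\pm(x,t,y)-A_\pm(x',t',y')|\leq M_0\big(|x-x'|+|y-y'|+|t-t'|^{1/3}\big).\label{hypA}
\end{gather}
These assumptions are used only near the origin. We call $n,\lambda_0,M_0,\omega$ the \emph{data}. The operator $\LL$ acts in the sense of distributions, so the transmission conditions are part of the equation.

The function $z$ is too rough to serve in a weight. We replace it by a regularized distance, in the spirit of \cite{Li}. The following lemma is proved in Section \ref{secdist}.

\begin{lemma}\label{dist}
There are $\bar r,C>0$, depending only on $n$ and $\omega$, and a function $d$ on $B_{\bar r}$, zero on $\Gamma$ and smooth off $\Gamma$, such that in $B_{\bar r}\setminus\Gamma$
\begin{gather*}
|d-z|\leq C|z|\omega(|z|),\qquad\tfrac12\leq d/z\leq2,\qquad|Dd-e_n|\leq\tfrac12,\\
|D^2d|\leq C\mu(|z|),\qquad|\partial_td|\leq C/|z|.
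\end{gather*}
Moreover $|D_xg|\leq1/4$ in $B_{\bar r}$. If $g=0$, then $d=y$.
\end{lemma}

Let $\alpha_-=1$. Given $\alpha_+>1$, $\beta>0$ and $b\in[0,1]$, define
\begin{gather}
\varphi(s)=\alpha_\pm s+\beta\int_0^{|s|}\!\!\int_0^r\mu(r')\,dr'\,dr\qquad\text{for }\pm s\geq0,\label{varphi}\\
\Phi=\varphi(d)-\frac{|x|^2}2-\frac{bt^2}2.\label{Phi}
\end{gather}
Our main estimate is the following.

\begin{theo}\label{main}
Assume \eqref{dini}--\eqref{hypA}. There are $\alpha_+,\beta,r_0,\tau_0,C$, depending only on the data, with the following property. Let $u,Du,f,F\in L^2$ have compact support in $B_{r_0}$, and let $\LL u=f+\dive F$. Then, for $\tau\geq\tau_0$,
\begin{multline}\label{carl}
\int(\tau^3|u|^2+\tau|Du|^2)e^{2\tau\Phi}+\int_{\{|z|\leq2/\tau\}}(\tau^4|u|^2+\tau^2|Du|^2)e^{2\tau\Phi}\\
\leq C\int(|f|^2+\tau^2|F|^2)e^{2\tau\Phi}.
\end{multline}
\end{theo}

\subsection{Trace operators on a flat interface}
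Suppose that $g=0$ and $\omega(r)=r$, so that
\[
\Phi=\alpha_\pm y+\frac{\beta y^2}2-\frac{|x|^2}2-\frac{bt^2}2.
\]
Let $\mathcal H$ be the space of functions $u$ whose restrictions $u_\pm$ to $\{\pm y>0\}$ are in $L^2$, together with $Du_\pm$, $D^2u_\pm$ and $\partial_tu_\pm$. For $u\in\mathcal H$, let $\LL^\circ u$ be the function obtained by applying $\LL$ on each side separately. On $\{y=0\}$ put
\[
h_0(u)=u_+-u_-,\qquad h_1(u)=(A_+Du_+-A_-Du_-)\cdot e_n,
\]
and define
\begin{align*}
Y^L(u)&=\sum_\pm\Big(|(e^{\tau\Phi}u)_\pm|^2_{3/2}+|D(e^{\tau\Phi}u)_\pm|^2_{1/2}\Big),\\
Y^R(u)&=|e^{\tau\Phi}h_0(u)|^2_{3/2}+|e^{\tau\Phi}h_1(u)|^2_{1/2}.
\end{align*}
These quantities are equivalent to the trace terms of \cite{FV}, and $\Phi$ has the form of the weight used there, up to a constant factor.

\begin{theo}\label{flat}
Let $g=0$, $\omega(r)=r$, and assume \eqref{ell}--\eqref{hypA}. Take $\alpha_+,\beta$ from Theorem \ref{main}. There are $r_1,\tau_1,C$, depending only on the data, such that
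\begin{multline}\label{carlflat}
\sum_\pm\int_{\{\pm y>0\}}\Big(\sum_{k=0}^2\tau^{3-2k}|D^ku_\pm|^2+\tau^{-1}|\partial_tu_\pm|^2\Big)e^{2\tau\Phi}+Y^L(u)\\
\leq C\Big(\int|\LL^\circ u|^2e^{2\tau\Phi}+Y^R(u)\Big)
\end{multline}
for all $\tau\geq\tau_1$ and all $u\in\mathcal H$ with compact support in $B_{r_1}$.
\end{theo}

The next theorem shows that the exponent in \eqref{hypA} is optimal.

\begin{theo}\label{counter}
Let $n\geq2$ and $\kappa>1$. There are a real symmetric matrix function $A$ on $\RR^{n+1}$, with $|A-I|\leq1/2$, and a real function $u\in C^\infty(\RR^{n+1})$ such that:
\begin{enumerate}
\item[(i)] $\partial_tu=\dive(ADu)$ in $\RR^{n+1}$;
\item[(ii)] $\supp u(\cdot,t,\cdot)=\{y\leq0\}$ for every $t$;
\item[(iii)] $A$ has bounded continuous space derivatives of all orders;
\item[(iv)] $|A(x,t,y)-A(x,t',y)|\leq C|t-t'|^{1/3}\big|\log|t-t'|\big|^\kappa$ for $|t-t'|\leq1/2$.
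\end{enumerate}
\end{theo}

The Carleman estimates are proved in three steps. Step 1 concerns a flat interface and nearly constant coefficients, Step 2 gives Theorem \ref{main}, and Step 3 gives Theorem \ref{flat}.

\section{Step 1: nearly constant coefficients outside a thin layer}\label{step1}

In this section $A^0=A^0_\pm$ on $\{\pm y>0\}$, where $A^0_\pm$ are constant symmetric matrices, and $A$ is any measurable symmetric matrix function. All of them satisfy \eqref{ell} with a constant $\lambda$ in place of $\lambda_0$. Constants depend only on $n$ and $\lambda$.

Let $\tau,R>0$ and $0<m\leq1$. We use a weight $\phi=\varphi(y)+\gamma\cdot x$, where now $\varphi$ is any continuous function on $(-R,R)$, of class $C^2$ away from $0$, such that
\begin{equation}\label{modelweight}
\alpha_\pm/2\leq\varphi'(y)\leq2\alpha_\pm,\qquad\varphi''(y)\geq\tau m\qquad\text{for }0<\pm y<R.
\end{equation}

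\begin{theo}\label{model}
There are $\alpha_+>1$ and $s_0,\delta_0,C>0$, depending only on $n$ and $\lambda$, with the following property. Assume \eqref{modelweight} and $|\gamma|\leq s_0$. Let $w,Dw,f,F\in L^2$ have compact support in $\{|y|<R\}$ and satisfy $\dive(ADw)-\partial_tw=f+\dive F$. If
\begin{equation}\label{close}
|A-A^0|^2\leq\delta_0m\quad\text{a.e. on }\supp w\cap\{|y|\geq\delta_0/\tau\},
\end{equation}
then
\begin{equation}\label{modelest}
\int\big(m+\one_{\{|y|\leq3/\tau\}}\big)\EE(w;\phi)\leq C\int\Src(f,F;\phi).
\end{equation}
\end{theo}

Passing to the variables $(\tau x,\tau^2t,\tau y)$ and to the function $\tau\varphi(\cdot/\tau)$, we may assume $\tau=1$. We begin with the case $A=A^0$.

\subsection{Fourier transform and reduction to a first order system}
Let $U,\tilde f,\tilde F=(\tilde F_x,\tilde F_y)$ be the Fourier transforms in $(x,t)$ of $e^{\gamma\cdot x}w$, $e^{\gamma\cdot x}f$, $e^{\gamma\cdot x}F$. Primes denote derivatives in $y$. On each side write
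\[
A^0=\begin{pmatrix}B&\mathbf c\\ \mathbf c^T&a\end{pmatrix},\qquad\zeta=\xi+i\gamma,\qquad T=\frac{\mathbf c\cdot\zeta}a,\qquad\sigma^2=\frac{B\zeta\cdot\zeta+i\eta}a-T^2,
\]
where the dot is bilinear and $\Re\sigma\geq0$. With the flux $J=a(U'+iTU)-\tilde F_y$, the equation becomes
\begin{equation}\label{system}
\begin{aligned}
U'+iTU&=(J+\tilde F_y)/a,\\
J'+iTJ&=a\sigma^2U+\tilde f+i\zeta\cdot\tilde F_x-iT\tilde F_y.
\end{aligned}
\end{equation}
For almost every $(\xi,\eta)$ this holds in the sense of distributions on the whole interval $(-R,R)$. Thus $U$ and $J$ are compactly supported $H^1$ functions of $y$, and in particular they are continuous at $0$.

Put $\Lambda=(|\xi|^2+|\eta|)^{1/2}$. The matrix $B-\mathbf c\mathbf c^T/a$ is uniformly positive definite. Hence, when $\gamma=0$, we have $\Re\sigma^2\geq0$, the modulus $|\sigma^2|$ is comparable to $\Lambda^2$, and $T$ is real. By homogeneity and compactness there is $L\geq1$ such that, on both sides,
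\begin{equation}\label{roots}
\Re\sigma-|\Im T|\geq\Lambda/L,\qquad|\sigma|+|T|\leq L\Lambda\qquad\text{if }|\gamma|\leq\Lambda/L.
\end{equation}
We choose $\alpha_+=16L^2$ and $s_0=\Lambda_0/L$, with $\Lambda_0\in(0,1]$ fixed below. Let $G=e^\varphi(|\tilde f|+|\tilde F|)$, and let $\|\cdot\|$ be the $L^2$ norm in $y$.

\begin{pr}\label{ode}
For almost every $(\xi,\eta)$,
\[
\int\big(m+\one_{\{|y|\leq3\}}\big)\big((1+|\zeta|^2)|U|^2+|U'|^2\big)e^{2\varphi}\,dy\leq C\|G\|^2.
\]
\end{pr}

\subsection{Proof of Proposition \ref{ode}}

\subsubsection{First case: $\Lambda\leq\Lambda_0$}
Here $|T|+|\sigma|\leq C\Lambda_0$. By \eqref{system}, the vector $Z=(\Lambda_0U,J)$ satisfies
\[
e^\varphi|Z'|\leq C_1\Lambda_0e^\varphi|Z|+C_1G,
\]
with $C_1$ independent of $\Lambda_0$. Since $\varphi'\geq1/2$ and
\[
\int\varphi'e^{2\varphi}|Z|^2=-\Re\int e^{2\varphi}Z'\cdot\overline Z,
\]
we have $\|e^\varphi Z\|\leq2\|e^\varphi Z'\|$. Fix $\Lambda_0\leq1/(4C_1)$. Then $\|e^\varphi Z\|\leq C\|G\|$. The first equation of \eqref{system} bounds $U'$, and the proposition follows in this case.

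\subsubsection{Second case: $\Lambda\geq\Lambda_0$}
Now \eqref{roots} applies. On each side define
\begin{align*}
v_1&=\Lambda^{-1}e^\varphi|J+a\sigma U|,&p_1&=\varphi'+\Re(\sigma-iT),\\
v_2&=\Lambda^{-1}e^\varphi|J-a\sigma U|,&p_2&=\varphi'-\Re(\sigma+iT).
\end{align*}
From \eqref{system} we get $|v_k'-p_kv_k|\leq CG$ for $k=1,2$. Squaring and integrating by parts gives
\begin{equation}\label{half}
\int_{\{\pm y>0\}}\big(|v_k'|^2+(p_k^2+\varphi'')v_k^2\big)\,dy\ \pm\ p_k(0^\pm)v_k(0^\pm)^2\leq C\|G\|^2.
\end{equation}

We claim that all four traces satisfy
\begin{equation}\label{traces}
\Lambda v_k(0^\pm)^2\leq C\|G\|^2.
\end{equation}
For $v_1(0^+)$ this follows from \eqref{half}, because $p_1\geq\Lambda/L$. Moreover,
\begin{align*}
p_2(0^+)&\geq8L^2-L\Lambda\geq L\Lambda&&\text{if }\Lambda\leq4L,\\
-p_2(0^-)&\geq\Lambda/L-2\geq\Lambda/(2L)&&\text{if }\Lambda\geq4L.
\end{align*}
So \eqref{traces} also holds for $v_2(0^*)$, for at least one sign $*$. At $y=0$,
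\[
(J+a_+\sigma_+U)-(J-a_*\sigma_*U)=(a_+\sigma_++a_*\sigma_*)U,
\]
and $\Re(a_+\sigma_++a_*\sigma_*)\geq\Lambda/C$. The two traces already estimated therefore control $e^{\varphi(0)}(|U(0)|+\Lambda^{-1}|J(0)|)$. This proves \eqref{traces}.

Since $|p_k|\leq C\Lambda$, estimates \eqref{half} and \eqref{traces} yield
\begin{equation}\label{both}
\sum_\pm\Big(v_k(0^\pm)^2+\int_{\{\pm y>0\}}\big(|v_k'|^2+(p_k^2+m)v_k^2\big)\,dy\Big)\leq C\|G\|^2.
\end{equation}
It follows that
\[
\Lambda^2\int\big(m+\one_{\{|y|\leq3\}}\big)v_k^2\,dy\leq C\|G\|^2.
\]
Indeed, if $\Lambda\geq4L\alpha_+$, then $|p_k|\geq\Lambda/(2L)$. Otherwise $\Lambda\leq C$, and the traces and derivatives in \eqref{both} control $v_k$ on $\{|y|\leq3\}$. Finally,
\[
e^\varphi\big((1+|\zeta|)|U|+|U'|\big)\leq C\Lambda(v_1+v_2)+CG,
\]
which completes the proof. \qed

\subsection{Conclusion of the proof of Theorem \ref{model}}
Plancherel's theorem and Proposition \ref{ode} give \eqref{modelest} when $A=A^0$. For general $A$ we apply this case with $F+(A^0-A)Dw$ in place of $F$. By \eqref{close}, the extra terms on the right are at most
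\begin{equation}\label{extra}
C\delta_0m\int|Dw|^2e^{2\phi}+C\int_{\{|y|\leq\delta_0\}}|Dw|^2e^{2\phi}.
\end{equation}

To estimate the second term, consider the cylinders
\[
\mathcal C_r=\{|x-x_0|^2+y^2<r^2,\ |t-t_0|<r^2\}.
\]
We use the higher integrability theorem of Giaquinta and Struwe \cite{GS}; see also \cite{ABES}. It provides $p>2$ and $C$, depending only on $n$ and $\lambda$, such that every weak solution of $\dive(ADv)=\partial_tv$ in $\mathcal C_3$ satisfies
\[
\|Dv\|_{L^p(\mathcal C_1)}\leq C\|Dv\|_{L^2(\mathcal C_3)}.
\]
Let $w_1$ solve the same equation as $w$ in $\mathcal C_3$, with zero data on the parabolic boundary. The energy inequality gives $\int_{\mathcal C_3}|Dw_1|^2\leq C\int_{\mathcal C_3}(|f|^2+|F|^2)$. Taking $v=w-w_1$ and using H\"older's inequality, we obtain
\[
\int_{\mathcal C_1\cap\{|y|\leq\delta_0\}}|Dw|^2\leq C\delta_0^{1-2/p}\int_{\mathcal C_3}|Dw|^2+C\int_{\mathcal C_3}(|f|^2+|F|^2).
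\]
The oscillation of $\phi$ on $\mathcal C_3\cap\{|y|<R\}$ is at most $C$, so we may insert $e^{2\phi}$ in all three integrals.

Let $\delta_0\leq1/2$, and cover $\{|y|\leq1/2\}$ by cylinders $\mathcal C_1$ such that the corresponding $\mathcal C_3$ have bounded overlap. Summing gives
\[
\int_{\{|y|\leq\delta_0\}}|Dw|^2e^{2\phi}\leq C\delta_0^{1-2/p}\int_{\{|y|\leq3\}}|Dw|^2e^{2\phi}+C\int\Src(f,F;\phi).
\]
For small $\delta_0$, the contributions of $Dw$ to \eqref{extra} are thus absorbed by the left side of \eqref{modelest}. \qed

\section{Step 2: general coefficients and a moving interface}\label{step2}

\subsection{The regularized distance}\label{secdist}
\begin{proof}[Proof of Lemma \ref{dist}]
Let $\delta_j=2^{-j}$ and $\omega_j=\omega(\delta_j)$, and fix $j_0$ with $\omega_{j_0}\leq1/16$. For $j\geq j_0$, $|x'-x|\leq\delta_j$ and $|t'-t|\leq\delta_j^2\omega_j$, assumption \eqref{hypg} gives
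\begin{equation}\label{taylor}
|g(x',t')-g(x,t)-D_xg(x,t)\cdot(x'-x)|\leq2\delta_j\omega_j.
\end{equation}
Let $g_j$ be the convolution of $g$ with a fixed even nonnegative mollifier, scaled to radius $\delta_j$ in $x$ and $\delta_j^2\omega_j$ in $t$. This convolution preserves affine functions, so \eqref{taylor} implies
\begin{equation}\label{moll}
\begin{gathered}
|g_j-g|\leq2\delta_j\omega_j\leq\delta_j/8,\qquad|D_xg_j-D_xg|+\delta_j|D_x^2g_j|\leq C\omega_j,\\
|\partial_tg_j|+\delta_j|\partial_tD_xg_j|\leq C/\delta_j.
\end{gathered}
\end{equation}
In particular $|D_xg(x,t)|\leq C\omega_j+C\delta_j^{-2}(|x|+|t|)$ for each $j\geq j_0$. Hence $|D_xg|\leq1/4$ in $B_{\bar r}$ if $\bar r$ is small.

Define
\[
d=y-g_{j_0}-\sum_{j\geq j_0}\chi_j\,(g_{j+1}-g_j),\qquad\chi_j=\chi\Big(\frac{y-g_j}{\delta_j}\Big).
\]
On $\Gamma$ every $\chi_j$ equals $1$, so $d=0$. At a point of $B_{\bar r}\setminus\Gamma$ choose $k$ with $\delta_k/8\leq|z|<\delta_k/4$; for small $\bar r$ we have $k\geq j_0$. Near this point $\chi_j=1$ for $j<k$, and $\chi_j=0$ for $j\geq k+5$. Therefore
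\[
d=y-g_k-\sum_{j=k}^{k+4}\chi_j\,(g_{j+1}-g_j).
\]
Differentiating this finite sum and using \eqref{moll}, we find
\[
|d-z|+\delta_k|Dd-Dz|+\delta_k^2|D^2d|\leq C\delta_k\omega_k,\qquad|\partial_td|\leq C/\delta_k.
\]
The lemma follows after decreasing $\bar r$.
\end{proof}

\subsection{A family of boxes and auxiliary results}
Take $\alpha_+,s_0,\delta_0$ from Theorem \ref{model} with $\lambda=\lambda_0/4$. Let $\varphi$ be given by \eqref{varphi} with $\beta=\eps^{-2}$. We shall choose $\eps\in(0,1)$ small, then $r_0$ small depending on $\eps$, and then $\tau_0$ large. In the rest of this section $C$ depends only on the data, and \emph{not on $\eps$}.

Define $\rho=\rho(\tau)$ by
\begin{equation}\label{rho}
\rho\,\omega(\rho)=\eps/\tau.
\end{equation}
As $\tau\to\infty$ we have $\rho\to0$ and $\tau\rho\to\infty$. For $P=(x_0,t_0,y_0)\in B_{3r_0}$ put
\[
R=\max\{|z(P)|,\rho\},\qquad\ell=\Big(\frac{\eps}{\tau\mu(R)}\Big)^{1/2},\qquad m=\frac{\beta\mu(R)}\tau.
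\]
We write $R(P)$, $\ell(P)$, $m(P)$ when needed. By \eqref{dini} we can choose $r_0\leq\min\{\bar r,s_0\}/3$ and $\tau_0$ so that always
\begin{equation}\label{small}
R\leq1,\qquad\beta\int_0^{8R}\mu(r)\,dr\leq\frac12.
\end{equation}
Now $\ell^2=\rho R\,\omega(\rho)/\omega(R)$ and $1\leq\mu(R)\leq\mu(\rho)$. Hence, for large $\tau$,
\begin{equation}\label{scales}
\rho\leq\ell\leq\sqrt{\rho R},\qquad\ell\leq\tau^{-1/2},\qquad(\tau\ell)^{-2}=\eps m,\qquad\frac1{\eps^2\tau}\leq m\leq1.
\end{equation}
For $c>0$ let
\[
cQ_P=\{|(x,y)-(x_0,y_0)|<c\ell,\ |t-t_0|<c\ell/\tau\}.
\]
From now on $P\in B_{2r_0}$, so that $2Q_P\subset B_{3r_0}$ for large $\tau$.

\begin{lemma}\label{boxes}
On $2Q_P$ the functions $R,\ell,m$ are comparable to their values at $P$, with absolute constants. If $G\geq0$ vanishes outside $B_{r_0}$, then
\begin{equation}\label{average}
\frac1C\int G\leq\int_{B_{2r_0}}\Big(\int_{cQ_P}G\Big)\frac{dP}{|Q_P|}\leq C\int G\qquad\text{for }c=1,2.
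\end{equation}
\end{lemma}
\begin{proof}
For large $\tau$ we have $2\ell/\tau\leq\ell^2$ and $\omega(\ell)\leq1$. So \eqref{hypg} and $|D_xg|\leq1/4$ give
\begin{equation}\label{zosc}
|z-z(P)|\leq5\ell(P)\leq5\sqrt{\rho R(P)}\qquad\text{on }2Q_P.
\end{equation}
The last quantity is at most $5R(P)$, and it is at most $R(P)/2$ if $R(P)\geq100\rho$. Since $R\geq\rho$ everywhere, we get $R(P)/100\leq R\leq6R(P)$ on $2Q_P$. This proves the first assertion.

Fix $Z\in B_{r_0}$. If $Z\in2Q_P$, then $\ell(P)$ and $\ell(Z)$ are comparable, so $P\in CQ_Z$. If $P\in C^{-1}Q_Z$ with $C$ large, they are again comparable, and $Z\in Q_P$. Fubini's theorem gives \eqref{average}.
\end{proof}

\begin{lemma}\label{affine}
There is an affine function $d_P(x,y)$, with $|Dd_P-e_n|\leq1/2$, such that on $2Q_P$:
\begin{enumerate}
\item[(a)] $|d-d_P|\leq C/\tau$ and $|d|,|d_P|\leq7R(P)$;
\item[(b)] $z$ and $d_P$ have the same sign wherever $|d_P|>C\sqrt\eps/\tau$;
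\item[(c)] $|d_P|\leq3/\tau$ wherever $|z|\leq2/\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $R=R(P)$, and suppose first that $R\geq100\rho$. By \eqref{zosc}, $R/2\leq|z|\leq3R/2$ on $2Q_P$. Let $d_P$ be the first order Taylor polynomial of $d(\cdot,t_0,\cdot)$ at $(x_0,y_0)$. Lemma \ref{dist} gives
\[
|d-d_P|\leq C\mu(R)\ell^2+\frac{C\ell}{\tau R}\leq\frac C\tau.
\]
Since $R/4\leq|d|\leq3R$ and $\tau R\geq\tau\rho\to\infty$, assertion (a) holds, and $z,d,d_P$ have the same sign. Assertion (c) is vacuous.

Suppose now that $R<100\rho$, so that $\ell\leq10\rho$. Take
\[
d_P=y-g(x_0,t_0)-D_xg(x_0,t_0)\cdot(x-x_0).
\]
On $2Q_P$ we have $|z|\leq6R\leq600\rho$ and $|t-t_0|\leq20\rho/\tau\leq\rho^2$. By \eqref{hypg}, \eqref{rho} and Lemma \ref{dist},
\[
|z-d_P|\leq C\rho\,\omega(\rho)+C\Big(\frac{\rho\,\omega(\rho)}\tau\Big)^{1/2}\leq\frac{C\sqrt\eps}\tau,\qquad|d-z|\leq\frac{C\eps}\tau.
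\]
All three assertions follow for small $\eps$ and large $\tau$.
\end{proof}

\subsection{The estimate on one box}
Fix $P$, and let $R,\ell,m$ denote the values at $P$. Put
\[
\phi_P=\varphi(d_P)-x_0\cdot x+\frac{|x_0|^2}2-\frac{bt_0^2}2.
\]
By \eqref{small} and $\mu(8R)\geq\mu(R)/8$, the function $\varphi$ satisfies \eqref{modelweight} on $(-8R,8R)$, with $m/8$ in place of $m$. By Lemma \ref{affine}(a) and \eqref{scales},
\begin{equation}\label{weights}
\tau|\Phi-\phi_P|\leq C(1+\tau\ell^2+\ell)\leq C\qquad\text{on }2Q_P.
\end{equation}
The exponent $1/3$ enters in the next inequality. By \eqref{hypA} and \eqref{scales},
\begin{equation}\label{osc}
|A_\pm-A_\pm(P)|^2\leq C\big(\ell^2+(\ell/\tau)^{2/3}\big)\leq C/\tau\leq C\eps^2m\qquad\text{on }2Q_P.
\end{equation}

Choose $\theta\in C_0^\infty(2Q_P)$ with $0\leq\theta\leq1$, $\theta=1$ on $Q_P$, $|D\theta|\leq C/\ell$ and $|\partial_t\theta|\leq C\tau/\ell$. Then $\LL(\theta u)=f_P+\dive F_P$, where
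\[
f_P=\theta f-F\cdot D\theta+ADu\cdot D\theta-u\,\partial_t\theta,\qquad F_P=\theta F+uAD\theta.
\]
Since $(\tau\ell)^{-2}=\eps m\leq1$,
\begin{equation}\label{comm}
\Src(f_P,F_P;\Phi)\leq C\,\Src(f,F;\Phi)+C\eps m\,\EE(u;\Phi).
\end{equation}

We now use $(x,d_P)$ as space coordinates. The linear part $\Theta$ of this change satisfies $|\Theta-I|\leq1/2$. The coefficient becomes $\Theta A\Theta^T$, which is elliptic with constant $\lambda_0/4$. Take $A^0_\pm=\Theta A_\pm(P)\Theta^T$ and $\gamma=-x_0$. For small $\eps$, Lemma \ref{affine}(b) and \eqref{osc} give \eqref{close}, with $m/8$ in place of $m$. So Theorem \ref{model} applies to $\theta u$ with the weight $\phi_P$. Using \eqref{weights}, \eqref{comm} and Lemma \ref{affine}(c), we obtain
\begin{equation}\label{local}
\int_{Q_P}\big(m(P)+\one_{\{|z|\leq2/\tau\}}\big)\EE(u;\Phi)\leq C\int_{2Q_P}\big(\Src(f,F;\Phi)+\eps\,m(P)\,\EE(u;\Phi)\big).
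\end{equation}

\subsection{Conclusion of the proof of Theorem \ref{main}}
By Lemma \ref{boxes} we may replace $m(P)$ in \eqref{local} by the value of $m$ at the point of integration. Integrating in $P$ and using \eqref{average}, we get
\[
\int\big(m+\one_{\{|z|\leq2/\tau\}}\big)\EE(u;\Phi)\leq C\int\Src(f,F;\Phi)+C\eps\int m\,\EE(u;\Phi).
\]
The last integral is finite and $C$ does not depend on $\eps$. We fix $\eps$ small enough to absorb it. Since $m\geq1/\tau$, this proves \eqref{carl}. \qed

\section{Step 3: second derivatives and traces on a flat interface}\label{step3}

Let $g=0$ and $\tau\geq1$. For $v\in\mathcal H$ put
\[
\|v\|_\tau^2=\sum_\pm\int_{\{\pm y>0\}}\big(\tau^4|v|^2+\tau^2|Dv|^2+|D^2v|^2+|\partial_tv|^2\big).
\]
We need the following unweighted estimates, which are proved in the Appendix. Their constants do not depend on $\tau$.

\begin{lemma}\label{standard}
\begin{enumerate}
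\item[(i)] For $v\in\mathcal H$,
\[
|v_\pm|_{3/2}+|Dv_\pm|_{1/2}\leq C\|v\|_\tau,\qquad|v_\pm|^2_{1/2}\leq C\|v\|_\tau\|v\|_{L^2}.
\]
\item[(ii)] Given $k_0,k_1$, there is $w\in\mathcal H$ such that $w_-=0$, the traces of $w_+$ and $\partial_yw_+$ are $k_0$ and $k_1$, and $\|w\|_\tau\leq C(|k_0|_{3/2}+|k_1|_{1/2})$.
\item[(iii)] If $a(x,t)$ is bounded by $M$ and satisfies \eqref{hypA} with constant $M$, then
\[
|ak|_{1/2}\leq C(\sup|a|+M\tau^{-1/2})|k|_{1/2}.
\]
\item[(iv)] There is $r_1\in(0,r_0/2]$, depending only on the data, such that, for large $\tau$ and $v\in\mathcal H$ supported in $B_{2r_1}$,
\[
\|v\|_\tau\leq C\big(\|(\LL^\circ-\tau^2)v\|_{L^2}+|h_0(v)|_{3/2}+|h_1(v)|_{1/2}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{flat}]
Write $v=e^{\tau\Phi}u$. By (i), the left side of \eqref{carlflat} is at most a constant times
\[
\mathcal N(v):=\tau^{-1}\|v\|_\tau^2+\|\chi(\tau y)v\|_\tau^2.
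\]
Note also that $\mathcal N(v)\leq C\|v\|^2_\tau$.

Suppose first that $h_0(u)=h_1(u)=0$, and allow $u$ to have compact support in $B_{2r_1}$. Then $\LL u=\LL^\circ u$ and $h_0(v)=0$. Also $h_1(v)=\tau av$ on $\{y=0\}$, where $a=(A_+D\Phi_+-A_-D\Phi_-)\cdot e_n$. We may cut $a$ off outside the support of $v$. Then (iii) and (i) give
\[
|h_1(v)|^2_{1/2}\leq C\tau^2\|v\|_{L^2}\|v\|_\tau.
\]
Furthermore $|(\LL^\circ-\tau^2)v|^2\leq C|\LL^\circ u|^2e^{2\tau\Phi}+C\EE(u;\Phi)$. By (iv) and Young's inequality,
\[
\|v\|_\tau^2\leq C\int|\LL^\circ u|^2e^{2\tau\Phi}+C\int\EE(u;\Phi).
\]
The function $\chi(\tau y)u$ also has zero jumps, so the same inequality applies to it. Combining the two inequalities,
\[
\mathcal N(v)\leq C\int|\LL^\circ u|^2e^{2\tau\Phi}+C\int\big(\tau^{-1}+\one_{\{|y|\leq2/\tau\}}\big)\EE(u;\Phi).
\]
The last integral is the left side of \eqref{carl}. Theorem \ref{main} therefore gives
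\begin{equation}\label{nojump}
\mathcal N(v)\leq C\int|\LL^\circ u|^2e^{2\tau\Phi}.
\end{equation}

Now let $u$ be supported in $B_{r_1}$, with arbitrary jumps. We look for $w$ with $w_-=0$ such that, on $\{y=0\}$,
\[
w_+=e^{\tau\Phi}h_0(u),\qquad A_+(Dw_+-\tau w_+D\Phi_+)\cdot e_n=e^{\tau\Phi}h_1(u).
\]
These equations determine $k_0=w_+$ and $k_1=\partial_yw_+$. Both are supported in $B_{r_1}$, and (iii) gives $|k_0|^2_{3/2}+|k_1|^2_{1/2}\leq CY^R(u)$. Take $w$ from (ii), and multiply it by a fixed function in $C_0^\infty(B_{2r_1})$ that equals $1$ on $B_{r_1}$. Then $u^*=e^{-\tau\Phi}w$ has the same jumps as $u$, and
\[
\mathcal N(w)+\int|\LL^\circ u^*|^2e^{2\tau\Phi}\leq C\|w\|_\tau^2\leq CY^R(u).
\]
Applying \eqref{nojump} to $u-u^*$ completes the proof.
\end{proof}

\section{Three-region inequality}\label{secthree}

\begin{theo}\label{three}
Assume \eqref{dini}--\eqref{hypA}, and let $\|W\|_{L^\infty}+\|V\|_{L^\infty}\leq\lambda_0^{-1}$. For each $r\in(0,r_0]$ there are $\delta>0$, $\vartheta\in(0,1)$ and $C$, depending only on $r$ and the data, such that every weak solution of $\LL u+W\cdot Du+Vu=0$ in $B_r$ satisfies
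\[
\|u\|_{L^2(B_\delta)}\leq C\|u\|^\vartheta_{L^2(B_r\cap\{z>\delta\})}\|u\|^{1-\vartheta}_{L^2(B_r)}.
\]
\end{theo}

The ball $B_\delta$ meets both sides of $\Gamma$, whereas $B_r\cap\{z>\delta\}$ lies on one side, at a positive distance from $\Gamma$. The reflection $y\mapsto-y$ exchanges the two sides.

\begin{proof}
Take $b=1$ in \eqref{Phi}. Let $\theta\in C_0^\infty(B_{3r/4})$ equal $1$ on $B_{r/2}$, and put $\Sigma=B_{3r/4}\setminus B_{r/2}$. Then $\LL(\theta u)=f+\dive(uAD\theta)$, where
\[
f=-W\cdot D(\theta u)-V\theta u+uW\cdot D\theta+ADu\cdot D\theta-u\,\partial_t\theta.
\]
For large $\tau$ the first two terms are absorbed in \eqref{carl}. This leaves
\begin{equation}\label{cut}
\int_{B_{r/2}}|u|^2e^{2\tau\Phi}\leq C\int_\Sigma(|u|^2+|Du|^2)e^{2\tau\Phi}.
\end{equation}

Since $|y|\leq|z|+|x|+C|t|^{1/2}$, there is $c>0$, depending on $r$ and the data, with $|z|+|x|^2+t^2\geq12c$ on $\Sigma$. By Lemma \ref{dist} and \eqref{small}, we have $|\varphi(d)|\leq4\alpha_+|z|$, and $\varphi(d)\leq-|z|/4$ where $z\leq0$. Hence, for small $\delta<r/2$,
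\[
\Phi\leq-2c\quad\text{on }\Sigma\cap\{z\leq2\delta\},\qquad\Phi\geq-c\quad\text{on }B_\delta.
\]
Let $E_1$ and $E_2$ be the integrals of $|u|^2$ over $B_r\cap\{z>\delta\}$ and over $B_r$. Split $\Sigma$ along $\{z=2\delta\}$ and use Caccioppoli's inequality on each part. Then \eqref{cut} gives
\[
\int_{B_\delta}|u|^2\leq C\big(e^{C_1\tau}E_1+e^{-2c\tau}E_2\big)
\]
for large $\tau$. The left side is at most $E_2$, so after increasing $C$ the inequality holds for all $\tau\geq0$. If $E_1>0$, choose $\tau$ so that the two terms are equal. If $E_1=0$, let $\tau\to\infty$. The theorem follows with $\vartheta=2c/(C_1+2c)$.
\end{proof}

\begin{rem}
For the solution in Theorem \ref{counter}, with $g=0$ and $A_\pm=A$, we have $E_1=0$, although $u$ does not vanish in any $B_\delta$. So Theorems \ref{main} and \ref{three} are false if $1/3$ is replaced in \eqref{hypA} by a smaller exponent. The same is true of Theorem \ref{flat}, which also implies \eqref{cut} when $A_+=A_-$.
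\end{rem}

\section{Failure of unique continuation below the exponent $1/3$}\label{seccounter}

We prove Theorem \ref{counter}. It is enough to treat $n=2$, since one can add space variables on which nothing depends.

As in \cite{Pl,Mi,Ma} (see also \cite{KLP}), the solution passes through modes of increasing frequency, and the errors are absorbed into the coefficient. In those works the coefficient varies in the direction of decay so that each new mode overtakes the old one. We use an oscillation in time instead, under which two consecutive modes take turns at being dominant. Each mode is cut off by a front that solves the equation and drifts in $y$. Once per period, while the other mode dominates, the front is moved back to its starting position.

\subsection{Parameters}
The construction has stages $j\geq j_0$, with $j_0$ large. In stage $j$ the frequency increases from $K$ to $2K$, and we set
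\[
K=2^j,\qquad N=j^\kappa,\qquad\ell=K^{-1/2},\qquad T=\ell^3,\qquad s=t/T.
\]
We write $f=\OO(G)$ on a set if, for every multi-index $\alpha$,
\[
|\partial^\alpha f|\leq C_\alpha K^{C_\alpha}G
\]
there, with constants uniform over the whole construction. Derivatives are taken in all variables. Rescaling a variable by a power of $K$ does not affect this notation. Since $\kappa>1$, a bound $f=\OO(e^{-N/16})$ implies that every derivative of $f$ tends to zero as $j\to\infty$.

\subsection{A periodic front}
For $c\in\mathbb C$ let $P_c=\partial_s+c\,\partial_Y-\ell\,\partial_Y^2$.

\begin{lemma}\label{front}
There is an absolute constant $L$ with the following property. For large $j$ and $|c|\leq6$ there is a smooth function $\psi_c(s,Y)$ on $\RR\times[-3L,3L]$, $2\pi$-periodic in $s$, such that:
\begin{enumerate}
\item[(a)] $\psi_c=1$ near $Y=-3L$, and $\psi_c=0$ near $Y=3L$;
\item[(b)] $\psi_c=\OO(e^{N/16})$ everywhere, $\psi_c-1=\OO(e^{-10N})$ for $Y\leq0$, and $\psi_c=\OO(e^{-10N})$ for $Y\geq2L$;
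\item[(c)] $P_c\psi_c=0$ on $\{|Y|<2L\}\setminus\{Y\geq0,\ \cos s\geq1/2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The entire function $\mathsf E(Z)=\pi^{-1/2}\int_0^\infty e^{-(Z+r)^2}dr$ satisfies $\mathsf E(Z)+\mathsf E(-Z)=1$, and $|\mathsf E(Z)|\leq|e^{-Z^2}|$ for $\Re Z\geq0$. Its derivatives are polynomials times $e^{-Z^2}$. For $|s|\leq8$ put
\[
H(s,Y)=\mathsf E(Z),\qquad Z=\frac{Y-L-cs}{\sqrt{4\ell s+D_0/N}},\qquad D_0=32\cdot48^2.
\]
For large $j$ the radicand lies between $D_0/(2N)$ and $2D_0/N$. Direct differentiation gives $P_cH=0$.

Since $|cs|\leq48$, we have $(\Im Z)^2\leq N/16$. Fix $L>96$ such that
\[
(L/2-48)^2-48^2\geq20D_0.
\]
If $|Y-L|\geq L/2$, then $\Re(Z^2)\geq10N$, and $\Re Z$ has the sign of $Y-L$. Therefore
\begin{equation}\label{Hbounds}
\begin{gathered}
H=\OO(e^{N/16})\ \text{ everywhere},\\
H-1=\OO(e^{-10N})\ \text{ for }Y\leq L/2,\qquad H=\OO(e^{-10N})\ \text{ for }Y\geq3L/2.
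\end{gathered}
\end{equation}

Choose $\theta_0\in C_0^\infty(-1,2\pi+1)$ with $\sum_{p\in\mathbb Z}\theta_0(s-2\pi p)=1$, and set
\[
H_1(s,Y)=\sum_{p\in\mathbb Z}\theta_0(s-2\pi p)H(s-2\pi p,Y).
\]
This function is periodic and satisfies \eqref{Hbounds}. Near any $s$ with $\cos s\leq1/2$ the sum has a single term, because $\pi/3>1$. So $P_cH_1=0$ there.

Next we remove the error on $\{Y\leq0\}$. Let $\theta_1(Y)$ be a fixed smooth function, equal to $1$ for $Y\leq0$ and to $0$ for $Y\geq L/2$. Then $\theta_1P_cH_1=\theta_1P_c(H_1-1)=\OO(e^{-10N})$. We claim that
\[
P_cH_2=\theta_1P_cH_1
\]
has a periodic solution $H_2=\OO(e^{-10N})$ on $\RR\times[-3L,3L]$.

On the Fourier mode $e^{ips}$, the operator $P_c$ acts as $-\ell(\partial_Y-\nu_1)(\partial_Y-\nu_2)$, where $|\nu_1|,|\nu_2|\leq CK(1+|p|)$. Each factor $\partial_Y-\nu$ has a right inverse of norm at most $6L$ on $C[-3L,3L]$: integrate from the left endpoint if $\Re\nu\leq0$, and from the right one otherwise. By the equation, each $Y$ derivative of the solution costs at most a factor $CK(1+|p|)$. The Fourier coefficients of each $Y$ derivative of $\theta_1P_cH_1$ are bounded by $C_kK^{C_k}(1+|p|)^{-k}e^{-10N}$, for every $k$. Summing the series proves the claim.

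Now $P_c(H_1-H_2)=(1-\theta_1)P_cH_1$, so $H_1-H_2$ satisfies (b) and (c). Using fixed cutoffs in $Y$, we join it to $1$ inside $(-3L,-2L)$ and to $0$ inside $(2L,3L)$. This gives (a) and preserves (b) and (c).
\end{proof}

\subsection{Passing from one mode to the next}
Let
\[
a=1+N\ell\sin s,\qquad\LL_a=a\,\partial_x^2+\partial_y^2-\partial_t.
\]
Let $M$ be the least even integer with $M\geq24L/(N\ell)$, and put $k_q=K(1+q/M)$ for $0\leq q\leq M$. Define
\[
(\xi_q,\eta_q,\sigma_q)=\begin{cases}(k_q,\ 0,\ k_q)&q\text{ even},\\[2pt]
\big(\tfrac35k_q,\ \tfrac85k_q^2,\ (1+\tfrac45i)k_q\big)&q\text{ odd}.\end{cases}
\]
In both cases $\sigma_q^2=\xi_q^2+i\eta_q$. Since $K^2T\ell=1$, the functions
\[
U_q=b_q\exp\big(i\xi_qx+i\eta_qt-\sigma_qy+N(\xi_q/K)^2\cos s\big),\qquad b_q>0,
\]
solve $\LL_aU_q=0$. They also satisfy
\begin{equation}\label{grad}
U_q=\OO(|U_q|),\qquad|D\Re U_q|\geq C^{-1}K|U_q|.
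\end{equation}
The second bound holds because $D\Re U_q=(-\xi_q\Im U_q,\ -k_q\Re U_q+\Im\sigma_q\,\Im U_q)$.

Take $M$ consecutive intervals of length $6L\ell$ on the $y$ axis, with midpoints $y_1<\dots<y_M$. Given $b_0$, determine $b_q$ by $b_qe^{-k_qy_q}=b_{q-1}e^{-k_{q-1}y_q}$. On the $q$th interval we pass from $U_{q-1}$ to $U_q$. Put
\[
Y=(y-y_q)/\ell\in[-3L,3L],\qquad s'=s+q\pi.
\]
The choice of $M$ gives $(k_q-k_{q-1})|y-y_q|\leq N/8$. For large $j$ we also have $K^2/2\leq(-1)^q(\xi_q^2-\xi_{q-1}^2)\leq4K^2$. Therefore
\begin{equation}\label{ratio}
\begin{aligned}
&e^{-5N}\leq|U_q/U_{q-1}|\leq e^{5N}&&\text{everywhere},\\
&|U_q/U_{q-1}|\geq e^{N/8}&&\text{if }\cos s'\geq1/2,\\
&|U_q/U_{q-1}|\leq e^{-N/8}&&\text{if }\cos s'\leq-1/2.
\end{aligned}
\end{equation}

Let $c_p=2\sigma_p/K$, so that $|c_p|\leq6$. For any function $\psi(s,Y)$,
\[
\LL_a(\psi U_p)=-T^{-1}U_p\,P_{c_p}\psi.
\]
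On the $q$th interval define
\[
u=\Re(v+w),\qquad v=\psi_{c_{q-1}}(s',Y)\,U_{q-1},\qquad w=\psi_{-c_q}(s'+\pi,-Y)\,U_q.
\]
Then $u=\Re U_{q-1}$ near the left end and $u=\Re U_q$ near the right end. By Lemma \ref{front}(c), both $\LL_av$ and $\LL_aw$ vanish outside the two closed sets
\[
\Sigma_\pm=\{\pm Y\geq2L\}\cup\{\pm Y\geq0,\ \pm\cos s'\geq1/2\}.
\]
Consequently the vector field
\[
X=\Big(-\Re\Big(\frac{\LL_av}{i\xi_{q-1}}+\frac{\LL_aw}{i\xi_q}\Big),\ 0\Big)
\]
is supported in $\Sigma_+\cup\Sigma_-$, vanishes near both ends, and satisfies $\dive X=-\LL_au$.

On $\Sigma_+$, Lemma \ref{front}(b) and \eqref{ratio} show that $v$ and $w-U_q$ are $\OO(e^{-N/16}|U_q|)$. Together with \eqref{grad}, this gives, for large $j$,
\[
X=\OO(e^{-N/16}|U_q|),\qquad Du=\OO(|U_q|),\qquad|Du|\geq|U_q|\qquad\text{on }\Sigma_+.
\]
On $\Sigma_-$ the roles of $v$ and $w$ are exchanged, and the same bounds hold with $U_{q-1}$ in place of $U_q$. Thus $Du\neq0$ near $\supp X$, and we can define a smooth symmetric matrix by
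\[
E=\frac{X\otimes Du+Du\otimes X-(X\cdot Du)I}{|Du|^2},
\]
with $E=0$ off $\supp X$. It satisfies
\begin{equation}\label{Ebound}
E\,Du=X,\qquad E=\OO(e^{-N/16}).
\end{equation}
Hence $\dive(ADu)=\partial_tu$ on the $M$ intervals, with $A=\operatorname{diag}(a,1)+E$.

\subsection{Switching the oscillation on and off}
Since $M$ is even, both $\Re U_0$ and $\Re U_M$ have the form
\begin{equation}\label{buffer}
u=b_qe^{-ky+\phi}\cos kx,\qquad\phi=N(k/K)^2\theta(y)\cos s,
\end{equation}
with $k=k_q$ and $\theta=1$. We attach an interval of length $1/N$ at each end of the chain of $M$ intervals. There we define $u$ by \eqref{buffer}, with $0\leq\theta\leq1$, $\theta=1$ near the chain, $\theta=0$ near the outer end, and $|\theta^{(p)}|\leq C_pN^p$. On these two intervals we take $E=0$ and
\[
a=1+k^{-2}\big(\phi_{yy}+\phi_y^2-2k\phi_y-\phi_t\big).
\]
Then $\LL_au=0$. Moreover $a=1+N\ell\sin s$ near the chain, and $a=1$ near the outer ends. Since $N\leq\sqrt K$ for large $j$, on the whole stage we have
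\begin{equation}\label{abound}
|\partial_y^p(a-1)|\leq C_pN^{p+1}\ell\quad(p\geq0),\qquad|\partial_ta|\leq CN\ell/T.
\end{equation}

Stage $j$ is now complete. Near its left end $u$ is a positive multiple of $e^{-Ky}\cos Kx$. Near its right end it is a positive multiple of $e^{-2Ky}\cos2Kx$. Near both ends $A=I$.

\subsection{Conclusion of the proof of Theorem \ref{counter}}
Stage $j$ has length $6L\ell M+2/N\leq Cj^{-\kappa}$, and these lengths are summable. We place the stages one after another so that they fill an interval $[-y_*,0)$, and choose the constants $b_0$ so that consecutive stages match. For $y\leq-y_*$ we keep the first mode and set $A=I$. For $y\geq0$ we set $u=0$ and $A=I$.

Let $\Psi(y)$ be the continuous piecewise linear function defined in each stage by $e^{-\Psi}=b_qe^{-k_qy}$ on $[y_q,y_{q+1}]$, where $y_0$ and $y_{M+1}$ denote the ends of the stage. We normalize $u$ so that $\Psi(-y_*)=0$. Stage $j-1$ has length at least $1/N$, and $\Psi'\geq K/2$ there. So $\Psi\geq K/(2N)$ on stage $j>j_0$, and on that stage
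\[
u=\OO(e^{5N-\Psi})=\OO(e^{5N-K/(2N)}).
\]
Thus all derivatives of $u$ tend to zero uniformly as $y\to0^-$, and $u\in C^\infty$.

By \eqref{Ebound} and \eqref{abound}, $A-I$ and all its space derivatives also tend to zero uniformly as $y\to0^-$. This gives (i) and (iii), and $|A-I|\leq1/2$ if $j_0$ is large.

Fix $t$ and $y<0$. Then $u(\cdot,t,y)$ is either a single nonzero sinusoid or the sum of two sinusoids with different positive frequencies. In the second case at least one amplitude is nonzero, by Lemma \ref{front}(b). So $u(\cdot,t,y)$ vanishes on no interval, which proves (ii).

Finally, let $\varpi(r)=r^{1/3}|\log r|^\kappa$. Then $N\ell=j^\kappa T^{1/3}\leq C\varpi(T)$. On $(0,1/2]$ the function $\varpi(r)/r$ decreases, and $\varpi(r)\leq C\varpi(r')$ for $r\leq r'$. Hence \eqref{abound} gives, for $|t-t'|\leq1/2$,
\[
|a(t,y)-a(t',y)|\leq C\varpi(T)\min\{1,|t-t'|/T\}\leq C\varpi(|t-t'|).
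\]
The matrix $E$ is uniformly Lipschitz in $t$ by \eqref{Ebound}, so (iv) follows. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{standard}]
(i) On a half-line, for every $\Lambda>0$,
\[
\Lambda^2\|U'\|^2\leq C(\|U''\|^2+\Lambda^4\|U\|^2),\qquad|U(0)|^2\leq2\|U\|\|U'\|,\qquad|U'(0)|^2\leq2\|U'\|\|U''\|.
\]
Apply these inequalities to $U=\hat v_\pm(\xi,\eta,\cdot)$ with $\Lambda=\Lambda_\tau$, and integrate in $(\xi,\eta)$.

(ii) Take $\hat w_+=\chi(\Lambda_\tau y)(\hat k_0+y\hat k_1)$.

(iii) The quantity $|k|^2_{1/2}$ is equivalent to
\[
\tau\|k\|^2_{L^2}+\iiint\frac{|k(x,t)-k(x',t)|^2}{|x-x'|^n}\,dx\,dx'\,dt+\iiint\frac{|k(x,t)-k(x,t')|^2}{|t-t'|^{3/2}}\,dt\,dt'\,dx.
\]
When $k$ is replaced by $ak$, the terms containing increments of $a$ contribute at most $CM^2\|k\|^2_{L^2}$, because $2/3-3/2>-1$. It remains to use $\|k\|^2_{L^2}\leq C\tau^{-1}|k|^2_{1/2}$.

(iv) Suppose first that $A_\pm$ are constant; no support condition is needed then. Subtracting a function given by (ii), we may assume $h_0(v)=h_1(v)=0$. Let $f=(\LL^\circ-\tau^2)v$ and $U=\hat v(\xi,\eta,\cdot)$. Multiply the transformed equation by $\overline U$ and integrate in $y$. The interface terms cancel, and we get
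\[
\int\Big(A(i\xi U,U')\cdot\overline{(i\xi U,U')}+(\tau^2+i\eta)|U|^2\Big)dy=-\int\hat f\,\overline U\,dy.
\]
The real and imaginary parts give $\Lambda_\tau^2\|U\|^2+\|U'\|^2\leq C\|\hat f\|\|U\|$. Hence $\Lambda_\tau^2\|U\|+\Lambda_\tau\|U'\|\leq C\|\hat f\|$. The equation then bounds $U''$ on each side, and (iv) follows in this case.

In general, apply this result to the matrices $A_\pm(0)$. In $B_{2r_1}$ the entries of $A_\pm-A_\pm(0)$ are at most $Cr_1^{1/3}$ in absolute value. Truncating them at this level changes nothing in $B_{2r_1}$ and preserves a bound of the form \eqref{hypA}. By (i) and (iii), freezing the coefficients therefore changes the right side of (iv) by at most $C(r_1^{1/3}+\tau^{-1/2})\|v\|_\tau$. This is absorbed for small $r_1$ and large $\tau$.
\end{proof}

\end{document}
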